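# Non-perturbative method to compute quantum thermal correlations in one-dimensional Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the sampling of thermal one-dimensional Bose fields by an Itō equation in space from the classical-field approximation to the quantum gas. Classical fields describe the gas with an error of order $\varepsilon$, the thermal de Broglie wavelength in units of the classical length scale. We prove that the same equation, with explicitly shifted coefficients and dressed observables, gives every normally ordered equal-time correlation function with an error $O(\varepsilon^5)$. Averages over the stochastic process also give these functions to any higher order. The bounds hold in the thermodynamic limit, uniformly in the positions, for any number of components, any chemical potential and any strength of the classical nonlinearity. We work out the corrections for two tunnel-coupled quasicondensates.

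---

One-dimensional (1D) Bose gases are among the few many-body systems whose correlation functions can be measured to high order [1]. Thermal data of this kind are usually compared with classical-field theory, which in 1D is solved by a transfer operator [2]. Beck, Mazets and Schweigler [3], building on the Gaussian case [4], turned this solution into a sampling method in which the field obeys an Itō equation in the spatial coordinate. Their method is non-perturbative in the interaction. However, it neglects quantum fluctuations, which can be appreciable in experiments [5].

The closest work on these fluctuations is that of Bastianello, Arzamasovs and Gangardt [6]. They expanded in the propagators of the non-zero Matsubara modes and tested the lowest orders against exact results. That expansion is formal, as is the related matching of effective theories in three dimensions [7]. Rigorous work has established the classical-field limit for confined gases [8,9], for their equilibrium condition [10], and for infinite lattices at small coupling [11]. An expansion to all orders has been proved on a finite graph [12]. To our knowledge, the quantum corrections have not been controlled for the infinite continuous gas.

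In this Letter we control them to all orders. We further show that all corrections below fifth order can be absorbed into the observables and a local quartic potential, with coefficients in closed form. The resulting Itō equation has the same form and dimension as the classical one. We first present the method and an application, and then give the derivation in the Appendix.

We consider $d$ bosonic fields $\hat\psi_\sigma$ of mass $m$ on a ring. Lengths are measured in a unit $\lambda$, and we put

$$\varepsilon^2=\frac{\hbar^2}{2mk_BT\lambda^2},\qquad \hat\phi_\sigma=\varepsilon\sqrt\lambda\,\hat\psi_\sigma ,$$

so that $[\hat\phi_\sigma(z),\hat\phi^\dagger_{\sigma'}(z')]=\varepsilon^2\delta_{\sigma\sigma'}\delta(z-z')$. The grand-canonical Hamiltonian is

$$\frac{\hat H}{k_BT}=\int_0^L dz\,\Big[\sum_\sigma\partial_z\hat\phi^\dagger_\sigma\,\partial_z\hat\phi_\sigma+{:}U(\hat\phi){:}\Big],\tag{1}$$

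$$U(\phi)=\sum_{\sigma,\sigma'}\Big[M_{\sigma\sigma'}\bar\phi_\sigma\phi_{\sigma'}+\tfrac12 g_{\sigma\sigma'}|\phi_\sigma|^2|\phi_{\sigma'}|^2\Big].\tag{2}$$

The Hermitian matrix $M$ contains the chemical potentials and tunnel couplings and is arbitrary. The interaction is repulsive: $g_{\sigma\sigma'}=g_{\sigma'\sigma}\ge0$ and $g_{\sigma\sigma}>0$. For a monomial

$$F=\prod_{i=1}^{p}\bar\phi_{\sigma_i}(z_i)\prod_{i=p+1}^{2p}\phi_{\sigma_i}(z_i),$$

we write $\langle F\rangle$ for the exact thermal average of the normally ordered operator. The points $z_i$ may coincide.

Throughout, $\varepsilon$ is sufficiently small. Constants, including those in $O(\cdot)$, may depend on $d$, $p$, the order considered, and (locally uniformly) on $M$ and $g$. They never depend on $\varepsilon$, $L$ or the positions. Our results hold whenever $L$ exceeds $\max|z_i-z_j|$ by $C\ln(1/\varepsilon)$, and in particular for $L\to\infty$.

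Let $\partial_\sigma=\partial/\partial\phi_\sigma$, and let $\Psi_0$ be the ground state of $\hat K=-\partial\cdot\bar\partial+U$. The classical field is the stationary solution of [3]

$$d\phi_\sigma=\bar\partial_\sigma\ln\Psi_0\,dz+dX_\sigma ,\tag{3}$$

where the $dX_\sigma$ are independent complex Wiener increments of variance $dz$. We denote averages over this process by $\mathsf E_U$.

Quantum fluctuations enter through a kernel of period 1 in the imaginary time $\theta$. For $0<\theta\le1$ it is

$$R(\theta,z)=\varepsilon^2\!\int\!\frac{dk}{2\pi}e^{ikz}\chi\big(\theta,\varepsilon^2(k^2+1)\big),\qquad \chi(\theta,x)=\frac{e^{-\theta x}}{1-e^{-x}}-\frac1x .\tag{4}$$

Equal times correspond to $\theta=1$. With $x=(\theta,z)$, define

$$\Delta_R=\sum_\sigma\iint dx\,dx'\,R(x-x')\frac{\delta^2}{\delta\phi_\sigma(x)\,\delta\bar\phi_\sigma(x')},\qquad V=\int dx\,\big(U-|\phi|^2\big).$$

We place the points of $F$, called roots, at $\theta=0$. As a formal series in $R$,

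$$e^{V}e^{\Delta_R}\big(Fe^{-V}\big)=F_R\,e^{-W_R}.\tag{5}$$

The terms are graphs with lines $R$ and vertices $V$. The series $F_R$ collects the graphs in which every vertex is connected to a root, and $-W_R$ collects the connected graphs without roots. After differentiation, the fields are taken independent of $\theta$.

Our first result is that **for every $N$**

$$\langle F\rangle=\Big\{\sum_{j\ge0}\frac{(-1)^j}{j!}\,\mathsf E_U\big[F_R;\underbrace{W_R;\dots;W_R}_{j}\big]\Big\}_{<N}+O(\varepsilon^N).\tag{6}$$

Semicolons denote joint cumulants, and $\{\cdot\}_{<N}$ keeps the finitely many terms with fewer than $N$ lines in total. An expansion of the type proposed in Ref. [6] is thus asymptotic in the infinite system, and all of its terms are averages over Eq. (3).

Below fifth order the cumulants need not be computed at all. Let

$$c_1=\frac{\zeta(1/2)}{2\sqrt\pi},\qquad c_3=\frac{\zeta(3/2)}{8\pi^{3/2}},\qquad U_1=U+c_1\varepsilon\,\partial\cdot\bar\partial U,$$

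$$U_\varepsilon=U_1+c_3\varepsilon^3\Big(\tfrac12\|\partial\bar\partial U_1\|^2-\|\partial\partial U\|^2\Big)+\frac{\varepsilon^4}{96}\|\partial\partial\bar\partial U\|^2 .\tag{7}$$

Here $\|\cdot\|^2$ is the sum of squared moduli over all component indices. Up to a constant, $U_\varepsilon$ again has the form (2).

To dress the observables, let $\rho$ be the kernel (4) with $k^2+1$ replaced by $k^2$, and put

$$F_\varepsilon=F_1-\int_0^1\! d\theta\!\int\! dz\,\Big(\frac{\mathcal D^2}{2}+\frac{\mathcal D^3}{6}\Big)F_1\,U_1(\phi(z)),\qquad F_1=e^{\Delta_\rho}F,\tag{8}$$

$$\mathcal D=\sum_{y,\sigma}\Big[\rho(\theta,z-y)\frac{\partial}{\partial\bar\phi_\sigma(y)}\,\partial_\sigma+\rho(-\theta,z-y)\frac{\partial}{\partial\phi_\sigma(y)}\,\bar\partial_\sigma\Big].$$

The sum runs over the distinct roots $y$. In each term the first derivative acts on $F_1$ and the second on $U_1$. Our second result is

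$$\boxed{\;\langle F\rangle=\mathsf E_{U_\varepsilon}[F_\varepsilon]+O(\varepsilon^5).\;}\tag{9}$$

One therefore finds a single ground state, now for $U_\varepsilon$, integrates Eq. (3), and averages $F_\varepsilon$. The kernel $\rho$ decays exponentially on the scale $\varepsilon$. If all points are more than $C\varepsilon\ln(1/\varepsilon)$ apart, $F_\varepsilon$ can simply be replaced by $F$.

At short distances the dressing is essential. Equation (9) gives

$$\langle\bar\phi_\sigma(z)\phi_\sigma(0)\rangle=\mathsf E_{U_\varepsilon}[\bar\phi_\sigma(z)\phi_\sigma(0)]+\rho(1,z)+O(\varepsilon^3).$$

The classical term has the cusp $-|z|/2$ for every potential, whereas $\rho(1,z)$ changes from $c_1\varepsilon$ to zero over a distance of order $\varepsilon$. The uniform error of the uncorrected method is therefore of first order, even if its parameters are refitted.

We now turn to two tunnel-coupled quasicondensates, labelled R and L, each of density $n_{\rm 1D}$. As the unit of length we take $\lambda_T=2\hbar^2n_{\rm 1D}/(mk_BT)$. The parameters of Ref. [3] are $\alpha=\lambda_T^2/(4\xi_{\rm h}^2)$ and $b=\lambda_T^2/(8l_J^2)$, where $\xi_{\rm h}$ is the healing length and $l_J$ the phase-locking length. In our notation,

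$$\varepsilon^2=\frac1{4n_{\rm 1D}\lambda_T},\quad g_{\sigma\sigma'}=g\,\delta_{\sigma\sigma'},\quad g=32\alpha,\quad M_{\rm RL}=-4b,\quad M_{\sigma\sigma}=-\mu .$$

Equation (7) leaves $b$ unchanged and replaces $g$ and $\mu$ by

$$g_\varepsilon=g\,(1+2c_3g\varepsilon^3),\qquad \mu_\varepsilon=(\mu-2c_1g\varepsilon)(1+2c_3g\varepsilon^3)-\frac{g^2\varepsilon^4}{24}.\tag{10}$$

The chemical potential is fixed by the density condition $\langle|\phi_\sigma|^2\rangle=1/4$, where

$$\langle|\phi_\sigma|^2\rangle=(1+2c_3g\varepsilon^3)\,\mathsf E_{U_\varepsilon}|\phi_\sigma|^2+c_1\varepsilon-c_3\varepsilon^3(\mu-2c_1g\varepsilon)+O(\varepsilon^5).\tag{11}$$

Interference experiments probe the fringe amplitude $\bar\phi_{\rm R}\phi_{\rm L}$. In its correlations between separated points, the dressing (8) amounts to using $\bar\phi_{\rm R}\phi_{\rm L}-4bc_3\varepsilon^3$. The Lieb–Liniger parameter is $\gamma=64\alpha\varepsilon^4$. At fixed $\alpha$ and $b$, Eq. (9) thus lowers the error from $O(\gamma^{1/4})$ to $O(\gamma^{5/4})$.

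In summary, the spatial Itō equation describes the quantum gas to fifth order after an explicit change of its coefficients and observables, and to any order through Eq. (6). Neither integrability nor a weak classical nonlinearity is required. The statements are asymptotic at fixed $M$ and $g$, and we have not estimated how the constants grow with $\alpha$. They concern polynomial observables, so the unwrapped phase is not covered.

## Appendix: Detailed derivation

We first expand the correlations on a finite ring, with a remainder that grows exponentially in $L$. We then show that the quantum gas has a transfer operator whose gap is uniform in $\varepsilon$, so that rings of length $O(\ln(1/\varepsilon))$ suffice. We write $\nu=\varepsilon^2$ and assume $L$ bounded away from zero. On the ring, kernels are periodized.

***1. Graph integrals.*** With $u=z/\varepsilon$, let

$$f_\varepsilon(\theta,z)=\varepsilon\,e^{-|u|/2}s(\theta,u),\qquad s=\theta^{-1/2}e^{-|u|/(2\sqrt\theta)}+e^{-|u|/2}.$$

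The term $e^{-\theta x}$ of $\chi$ gives a heat kernel. The rest of $\chi$ is analytic in the strip $|{\rm Im}\,\varepsilon k|\le1$ and is $O((1+|\varepsilon k|)^{-2})$ there. The same holds after applying $\partial_x$ or $x\partial_x$. Shifting the contour, and using that $f_\varepsilon/\varepsilon$ increases with $\varepsilon$, we get

$$|R_{\varepsilon'}|+\varepsilon|\partial_{\varepsilon'}R_{\varepsilon'}|\le Cf_\varepsilon\quad(\varepsilon'\le\varepsilon),\qquad |R-\rho|\le C\nu f_\varepsilon .\tag{A1}$$

Consider a graph with $e$ directed lines $f_\varepsilon$, fixed roots at $\theta=0$, and $v$ integrated vertices. Let each integrated vertex have at most two incoming and two outgoing lines, and let $v_0$ components contain no root. Then

$$\int\prod_{\rm vertices}dx\prod_{\rm lines}f_\varepsilon\le C\varepsilon^{e+v}(L/\varepsilon)^{v_0}.\tag{A2}$$

To prove this, use translation invariance to fix one vertex in each rootless component as a root. Rescaling $z=\varepsilon u$ then gives the stated power, and it remains to bound the scaled integral.

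Fix the order of the times and cut the time circle in its longest empty interval. Lines crossing the cut have $\theta\ge1/(v+1)$, so their factors $s$ are bounded. Integrate over the positions of the vertices later than the roots, starting with the latest. At each stage at most two factors $s$ still contain that position, namely those of the incoming lines. Bound one by $\int s\,du\le8$ and the other by $2\tau^{-1/2}$, where $\tau$ is the interval to the preceding time. If there is no such factor, use the exponential decay away from the roots supplied by $\prod e^{-|u|/2}$.

Treat the vertices earlier than the roots in the same way, starting with the earliest and using their remaining outgoing lines. Each time interval is used at most once, so the time integrals converge. This proves (A2). The exponential factors also show that lines longer than $y$ contribute only a fraction $O(e^{-y/4\varepsilon})$ of this bound.

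***2. Stability.*** We now allow the fields in $F$ to have different imaginary times. Put $S_\varepsilon(F)={\rm Tr}[e^{-\hat H/k_BT}\mathsf T F]/Z_0$, where $\mathsf T$ denotes time ordering, with normal ordering at equal times. Here $Z_0$ is the partition function for $U=|\phi|^2$. The propagator of that free gas is

$$G(\theta,z)=\nu\sum_{j\ge0}e^{-t}p_t(z)\Big|_{t=\nu(\theta+j)}=\tfrac12e^{-|z|}+R(\theta,z),$$

with $p_t$ the heat kernel of $\partial_z^2$.

In the Feynman–Kac representation [13], $Z_0S_\varepsilon(F)$ is an integral over closed Brownian loops and over open paths joining creation to annihilation points. Each open path carries a factor $\nu$, and a duration $t$ advances $\theta$ by $t/\nu$ modulo 1. The component index has weight $-M_{\sigma'\sigma}dt$ per jump and $e^{-\int M_{\sigma\sigma}dt}$ between jumps. The interaction weight is $e^{-I}$, where

$$I=\sum_{i<j}I_{ij},\qquad I_{ij}=\nu\int dt\,g_{\sigma_i\sigma_j}\delta\big(z_i(t)-z_j(t)\big)\ge0,$$

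is summed over pairs of strands at equal $\theta$.

Call a strand running from $\theta=0$ to $\theta=1$ *good* if its index is constant and its displacement is at most $2\varepsilon$. Condition on the starting points, displacements and index histories, so that the strands are independent Brownian bridges. If $n_*$ of them are good, then for each $A>0$ and small $\varepsilon$,

$$\mathsf E\,e^{-I}\le e^{C_AL-A\nu n_*}.\tag{A3}$$

Indeed, divide the ring into $\lceil L/\varepsilon\rceil$ equal cells, and group the good strands by index and starting cell. Within a group, $I_{ij}/\varepsilon^3$ is at least a fixed multiple of the local time at zero of a unit-duration bridge with bounded endpoints. Hence $I_{ij}\ge c\varepsilon^3$ with probability at least $c>0$.

For a group of $n\ge2$ strands, write $\sum I_{ij}$ as an average over maximal matchings, following Hoeffding [14]. Each matched pair enters with a coefficient of at least $n-1$, and different pairs in a matching are independent. Jensen's inequality gives

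$$\mathsf E\,e^{-\sum I_{ij}}\le\big[1-c\,(1-e^{-c(n-1)\varepsilon^3})\big]^{\lfloor n/2\rfloor}\le e^{-c'n\min(1,\,n\varepsilon^3)} .$$

This is at most $e^{-A\nu n}$ when $n\ge A/(c'\varepsilon)$. The smaller groups together contain at most $2dAL/(c'\nu)$ strands. Dropping all other interactions proves (A3).

Now let $M$ be any complex matrix with entries bounded by $M_0$, and let $E$ be the $d\times d$ matrix of ones. Apply (A3) together with $1_{|z|\le2\varepsilon}\ge1-z^2/(4\nu)$. Up to the factor $e^{C_AL}$, the gas is dominated by a free gas in which a complete strand has the kernel $B\,p_{\nu'}$, where

$$\nu'=\frac{\nu}{1-A\nu},\qquad B=\frac{e^{(M_0-A)\nu}+e^{M_0\nu E}-e^{M_0\nu}}{\sqrt{1-A\nu}} .$$

The row sums of $B$ are $1+(dM_0-A/2)\nu+O(\nu^2)$. For $A=2dM_0+4$ they are below $e^{-\nu'}$. The closed loops then contribute at most $Z_0(\nu')\le Z_0(\nu)$. An open path has at most two incomplete strands, and summing over its duration gives at most $C(1+f_\varepsilon)$. Therefore

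$$|S_\varepsilon(F)|\le Ce^{C_0L}\sum_{\rm pairings}\ \prod_{\rm pairs}(1+f_\varepsilon),\tag{A4}$$

with $C_0$ *independent of $F$*. In particular, $S_\varepsilon(F)$ is entire in $M$.

***3. Expansion on a finite ring.*** The vertices do not depend on $\varepsilon$, and $\partial_\varepsilon G=\partial_\varepsilon R$. Wick's theorem therefore gives a flow equation of the type familiar from renormalization theory [15]:

$$S_\varepsilon(F)-S_{\varepsilon_0}(F)=\int_{\varepsilon_0}^{\varepsilon}d\varepsilon'\,S_{\varepsilon'}\Big(e^V\Delta_{\partial_{\varepsilon'}G}\big(Fe^{-V}\big)\Big).\tag{A5}$$

At first this holds only order by order in $V$. To make it exact, give each particle a fugacity $w$ in the traces, including those defining $Z_0$ and $G$. Each Taylor coefficient in $w$ involves boundedly many particles. It is entire in the strength of $V$, because bridge local times have all exponential moments, uniformly in the endpoints. Hence (A5) holds for each coefficient. For $\varepsilon_0>0$ the series converge absolutely at $w=1$ by (A2) and the proof of (A4).

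Next, as $\varepsilon\to0$, $S_\varepsilon(F)$ tends to $S_0(F)$, the average of $Fe^{-V}$ over the $\theta$-independent Gaussian field of covariance $\frac12e^{-|z|}$. We need this only for almost all positions of the insertions other than roots, and we argue as in Ref. [9].

Take $M=1$ and replace $g$ by $\xi g$ with ${\rm Re}\,\xi>0$. By positivity of the path weights, $|\partial_\xi^nS_\varepsilon|$ is bounded by its value at $\xi=0$. That value is a finite sum of graphs. By (A1), (A2) and dominated convergence, it tends to its classical counterpart, which is at most $C_L^{n+1}(2n)!$.

Any subsequential limit thus differs from $S_0$ by an analytic function bounded by $C_L^{n+1}n!\,|\xi|^n$ for all $n$, and hence by $C_Le^{-c_L/|\xi|}$. Such a function on a half-plane vanishes (Watson's uniqueness theorem). The derivatives in $M$ at $M=1$ are integrated correlation functions and converge as well. Vitali's theorem and (A4) extend the convergence to all $M$.

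We can now set $\varepsilon_0=0$ in (A5) and iterate $N'$ times. The operators $\Delta$ commute, so the ordered integrals produce $\Delta_R^k/k!$. By (A1) and (A4), the remainder is bounded by $Ce^{C_0L}$ times graphs with at least $N'$ lines $f_\varepsilon$. For equal-time $F$, (A2) yields

$$S_\varepsilon(F)=\sum_{k<N'}\frac1{k!}S_0\Big(e^V\Delta_R^k\big(Fe^{-V}\big)\Big)+O\big(\varepsilon^{N'}e^{(C_0+1)L}\big).\tag{A6}$$

***4. The quantum transfer operator.*** Fix $\ell_0$ with $\pi^2/(4\ell_0^2)>2dM_0$. Write $L=2q\ell$ with an integer $q\ge2$ and $\ell_0/2\le\ell\le\ell_0$, and place nodes at $z=j\ell$.

Cut each loop whenever it reaches a node different from the last one visited. We call the pieces *steps*. A step belongs to its starting node, and each of its ends has a label $(\theta,\sigma)$. A loop without steps is called *short*. It belongs to node $j$ if it touches $j$ or lies between $j$ and $j+1$. Pieces interact only if their nodes are equal or adjacent.

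We dominate the index weights by the positive jump measure with kernel $e^{M_0tE}$. Two bounds then hold uniformly in $\nu$.

- The density of the final label of a step is bounded. It is at most $\nu\sum_j e^{dM_0t}P(t)$ at $t=\nu(\theta+j)$, where $P(t)\le Ce^{-\pi^2t/4\ell^2}$ is the exit-time density of $(-\ell,\ell)$.
- The total weight of the short loops at a node is at most $CZ_s$, where $Z_s$ is their weight in the free gas. The index weights of a loop of duration $t=j\nu$ differ from the free ones by at most $Cte^{dM_0t}$, and the loop has the symmetry factor $1/j$. The logarithm of the ratio is thus at most $C\nu\sum_{j\ge1} e^{dM_0t}\,{\rm Tr}\,e^{t\partial_z^2}\le C$, with Dirichlet conditions at $\pm\ell$.

The *state* $S$ of an even node consists of its short loops, its $n$ steps, and, for each step, the side from which its predecessor arrives. Let $dS$ be the dominating measure on states. It includes integration over the initial labels and the factor $1/(n!Z_s)$. Of the $2n$ ends of the steps, let $n_+$ connect to the right odd node and $n_-$ to the left one.

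For neighboring states $S,S'$, define $\mathcal T(S,S')$ as follows. Sum over the bijections between the arrivals at the intermediate odd node and the departures required from it. Integrate over the corresponding steps, and over the short loops of that node with the factor $1/Z_s$. Include all interactions involving the odd node, half the internal interactions of $S$ and $S'$, and the ratio of the true to the dominating index weight of $S$.

By the strong Markov property, the sum over loops with steps is a sum over permutations of labelled steps. It factorizes into these bijections, so

$$Z_0S_\varepsilon(1)=Z_s^{2q}\,{\rm Tr}\,\mathcal T^q .$$

The odd node has $k$ steps, with $2k=n_+(S)+n_-(S')$. Hence the number of bijections is $k!\le\sqrt{n_+(S)!\,n_-(S')!}$, and

$$|\mathcal T(S,S')|\le a_+(S)\,a_-(S'),\qquad a_\pm=C_1^{n+1}\sqrt{n_\pm!}\;e^{-I(S)/2},\tag{A7}$$

where $I(S)$ is the interaction among the steps of $S$.

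The measure of one step is a probability measure times $e^{dM_0t}$, with $t$ its duration. By the choice of $\ell_0$, this factor has a finite second moment. Using $n_+!\,n_-!\le4^n(n!)^2$ and the Cauchy–Schwarz inequality, we obtain

$$\int a_+a_-\,dS\le\sum_nC^{n+1}\big(\sup\mathsf E_n\,e^{-I}\big)^{1/2}.\tag{A8}$$

Here $\mathsf E_n$ averages over $n$ independent steps, and the supremum is over their initial labels.

Given $\eta>0$, choose $t_0$ so that a step ends before time $t_0$ with probability at most $\eta$. Sum over the subset of steps that last longer. Keep only the interactions among their complete strands up to time $t_0$, regard them as paths on a ring of length $2\ell$, and drop the survival condition.

Each such path has at least $t_0/\nu-2$ complete strands, which are independently good with probability above $1/2$. For large $A$ and small $\nu$, its average of $e^{-A\nu n_*}$ is therefore below $\eta$. Equation (A3) gives $\mathsf E_ne^{-I}\le C_\eta(2\eta)^n$, so (A8) is bounded if $\eta$ is small. Dividing $\mathcal T$ by $a_+(S)a_-(S')$ and using the measure $a_+a_-dS$, we obtain an operator with the same traces and with Hilbert–Schmidt norm $\|\mathcal T\|_2\le C$.

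***5. The uniform gap.*** In the free gas, the label density of a step to either side is a Riemann sum. It converges uniformly to $\delta_{\sigma\sigma'}/(2\cosh\ell)$. Hence

$$\frac{Z_0}{Z_s^{2q}}\to\prod_{j=1}^{2q}\Big[1-\frac{\cos(\pi j/q)}{\cosh\ell}\Big]^{-d}=\frac{(2\cosh\ell)^{2qd}}{[2\sinh(L/2)]^{2d}} .$$

Also $S_0(1)=[2\sinh(L/2)]^{2d}\,{\rm Tr}\,e^{-L\hat K}$. By (A6), for every fixed $q\ge2$ and uniformly in $\ell$,

$${\rm Tr}\,\mathcal T^q\to{\rm Tr}\,\mathcal T_0^q,\qquad \mathcal T_0=(2\cosh\ell)^{2d}e^{-2\ell\hat K}.$$

The regularized determinant $D(w)=\exp(-\sum_{q\ge2}w^q\,{\rm Tr}\,\mathcal T^q/q)$ extends to an entire function whose zeros are the inverse eigenvalues of $\mathcal T$. It obeys Carleman's inequalities [16],

$$|D(w)|\le e^{|w|^2\|\mathcal T\|_2^2/2},\qquad \|D(w)(1-w\mathcal T)^{-1}\|\le e^{(1+|w|^2\|\mathcal T\|_2^2)/2}.$$

By the first, $D$ converges locally uniformly to the determinant of $\mathcal T_0$, whose leading eigenvalue is simple and isolated. By Hurwitz's theorem, $\mathcal T$ has a simple leading eigenvalue $\Lambda$, uniformly separated in modulus from the others. The second inequality bounds the resolvent on a separating circle. With $\Pi$ the spectral projector,

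$$\|(\mathcal T/\Lambda)^k-\Pi\|\le Ce^{-ck},\qquad\|\Pi\|\le C,\qquad{\rm Tr}(\mathcal T/\Lambda)^q=1+O(e^{-cq}).\tag{A9}$$

To include $F$, shift the nodes so that all roots lie at least $\ell/(8p)$ from them. An open path consists of an initial piece, steps and a final piece, or of a single piece avoiding all nodes. Assign its factor $\nu$ to the last piece. The exit-time and Dirichlet heat-kernel bounds show that these additional pieces have bounded weights and label densities.

The additional pieces increase $n_\pm$ by at most $2p$. Since $(n_\pm+2p)!\le C2^{n_\pm}n_\pm!$, the bound (A7) persists, up to a constant, after enlarging $C_1$. Integrating over the nodes within $2\ell$ of the roots therefore gives

$$\langle F\rangle={\rm Tr}\big[\mathcal A_1\mathcal T^{k_1}\cdots\mathcal A_r\mathcal T^{k_r}\big]\big/{\rm Tr}\,\mathcal T^q,\qquad r\le2p,\quad\|\mathcal A_i\|_2\le C,$$

where each $\mathcal A_i$ describes a stretch of bounded length. By (A9), shortening a gap between roots by a multiple of $2\ell$, to a length of at least $Y$, changes $\langle F\rangle$ by $O(e^{-cY})$.

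***6. Proof of Eq. (6).*** Take $Y=C\ln(1/\varepsilon)$ with $C$ large, depending on $N$. Shorten all gaps longer than $Y$ to lengths in $[Y,Y+2\ell]$. This changes $\langle F\rangle$ by $O(\varepsilon^N)$ and leaves a ring with $L=O(\ln(1/\varepsilon))$.

On this ring, insert (A6) into $\langle F\rangle=S_\varepsilon(F)/S_\varepsilon(1)$. Jensen's inequality gives $S_0(1)\ge e^{-CL}$. After division by $S_0(1)$, the $k$th term of (A6) is $O(\varepsilon^kL^k)$, because the classical field has bounded moments. The quotient therefore equals its formal expansion up to $O(\varepsilon^{N'}e^{C'L})$, with $C'$ independent of $N'$. For large $N'$ this error is $O(\varepsilon^N)$. By Eq. (5), the formal expansion is the cumulant series on the ring.

Owing to the gap of $\hat K$, classical moments factorize exponentially over distant groups of points. A cumulant is thus exponentially small when some of the rootless graphs lie far from all remaining factors. This decay replaces the factors $L$ in (A2). Consequently, *a graph with $e$ lines and $v$ vertices has order $\varepsilon^{e+v}$ in $F_R$ and $\varepsilon^{e+v-1}$ in $W_R$.* In particular, terms with at least $N$ lines can be dropped.

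In the other terms, all vertices lie within $Y/3$ of a root, up to an error $O(e^{-cY})$. The moments then factorize across the long gaps in the same way on the short ring and on the infinite line with the original roots. This proves Eq. (6).

***7. Proof of Eq. (9).*** We evaluate Eq. (6) up to $O(\varepsilon^5)$ and drop field-independent terms of $W_R$. Since $\int_0^1R\,d\theta=0$, a graph vanishes if cutting one line detaches a part without roots. By the counting above, only graphs with $v\le2$ remain in $W_R$, and only those with $v\le1$ in $F_R$.

A line from a vertex to itself gives

$$R(1,0)=\frac{\varepsilon}{2\sqrt\pi}{\rm Li}_{1/2}(e^{-\nu})-\frac12=c_1\varepsilon+c_3\varepsilon^3+O(\varepsilon^5).$$

In graphs with further lines, such self-contractions replace the vertex by $V_1=U_1-|\phi|^2$ to the required accuracy. Thus

$$W_R\simeq(c_1\varepsilon+c_3\varepsilon^3)\!\int\! dy\,\partial\cdot\bar\partial U-\frac12\sum_{i+j=2,3}\iint\frac{dy\,dz}{i!\,j!}B_{ij}(z)\,\partial^i\bar\partial^jV_1\big|_{y+z}\cdot\bar\partial^i\partial^jV_1\big|_y ,\tag{A10}$$

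where $B_{ij}(z)=\int_0^1R(\theta,z)^iR(-\theta,z)^jd\theta=B_{ji}(z)$. Terms with $i=3$ or $j=3$ vanish.

Let $P,Q$ be polynomials in the field, and write $\delta P=P|_{y+z}-P|_y$. Because $B_{ij}$ is even, $P|_{y+z}Q|_y$ can be replaced by $PQ|_y-\frac12\delta P\,\delta Q$ under the integrals. Expand $\delta P\,\delta Q$ in $\delta\phi$ and $\delta\bar\phi$, and remove these increments by Gaussian integration by parts with the covariance $\frac12e^{-|z|}$.

Contracting $\delta\phi_\sigma$ with $\delta\bar\phi_\sigma$ gives $|z|+O(z^2)$. Contracting an increment with a field at any point $y'$, including one from $e^{-V}$, gives $O(|z|e^{-|y-y'|})$. The identity passes to cumulants by differentiating with respect to sources for the other factors. Within the integrated cumulants we therefore have

$$\int\! dz\,B_{ij}\,P|_{y+z}Q|_y=PQ\!\int\! B_{ij}-\tfrac12\big(\partial P\cdot\bar\partial Q+\bar\partial P\cdot\partial Q\big)\!\int\!|z|B_{ij}+O\Big(\!\int\! z^2|B_{ij}|\Big).\tag{A11}$$

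The remainder is $O(\varepsilon^5)$. For $i+j=3$, so is the second term.

The Fourier coefficients of $R$ in $\theta$ are $e^{-k_n|z|}/(2k_n)$, with $k_n^2=1+2\pi in/\nu$ and $n\ne0$. Up to $O(\varepsilon^5)$,

$$\int B_{11}=\sum_{n\neq0}\frac1{4k_n^3}=-c_3\varepsilon^3,\qquad\int B_{20}=\sum_{n\neq0}\frac1{4|k_n|^2{\rm Re}\,k_n}=2c_3\varepsilon^3,$$

$$\int|z|B_{11}=\sum_{n\neq0}\frac1{8k_n^4}=-\frac{\varepsilon^4}{96},\qquad\int|z|B_{20}=\sum_{n\neq0}\frac1{8|k_n|^2({\rm Re}\,k_n)^2}=\frac{\varepsilon^4}{48}.$$

The Fourier sum for $B_{21}$ converges only conditionally, so we compute it in position space. By (A1) we may replace $R$ by $\rho=\varepsilon r(\theta,z/\varepsilon)$. Put $\tilde r(\theta,u)=r(-\theta,u)$ and $h=\int_u^\infty r\,du'$. For $u>0$, both $r$ and $h$ solve the heat equation, and $\tilde r$ solves the backward one. Hence

$$\frac{d}{du}\int_0^1d\theta\,\big(2hr\tilde r+h^2\partial_u\tilde r\big)=-2\int_0^1d\theta\,r^2\tilde r .$$

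As $u\to0$, $h\to\frac12(\frac12-\theta)$, and the integral of $hr\tilde r$ vanishes by the symmetry $\theta\to1-\theta$. Moreover, $1-2\partial_u\tilde r$ is a periodized first-passage density, which concentrates at $\theta=1^-$. Integrating over $u>0$ gives

$$\int B_{21}=\frac{\varepsilon^4}{2}\Big[\int_0^1h(\theta,0)^2d\theta-h(1,0)^2\Big]+O(\varepsilon^6)=-\frac{\varepsilon^4}{48}+O(\varepsilon^6).$$

Insert these values into (A10) and (A11). The coefficient of $\|\partial\partial\bar\partial U\|^2$ is

$$-\tfrac12\Big(\int B_{21}-\int|z|B_{11}-\tfrac12\int|z|B_{20}\Big)=\frac{\varepsilon^4}{96}.$$

The other two-vertex terms are $c_3\varepsilon^3(\frac12\|\partial\bar\partial V_1\|^2-\|\partial\partial U\|^2)$. Here $\frac12\|\partial\bar\partial V_1\|^2=\frac12\|\partial\bar\partial U_1\|^2-\partial\cdot\bar\partial U+{\rm const}$, and the second piece cancels the $\varepsilon^3$ part of the one-vertex term. Therefore $W_R$ can be replaced by $\int dy\,(U_\varepsilon-U)$.

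In $F_R$, the graphs without a vertex give $e^{\Delta_R}F$. Those with one vertex give the integral in Eq. (8) with $V_1$ in place of $U_1$, since replacing $R$ by $\rho$ there costs $O(\varepsilon^5)$. Taylor expansion of Eq. (4) shows that $R=\rho-\rho*\rho+O(\varepsilon^5)$ at equal times, where $*$ is convolution in $(\theta,z)$. The term $-\Delta_{\rho*\rho}F_1$ cancels the contribution of $-|\phi|^2$ in $V_1$. Hence $F_R$ can be replaced by $F_\varepsilon$.

The series (6) has now become the Taylor expansion of $\mathsf E_{U_\varepsilon}[F_\varepsilon]$ in $U_\varepsilon-U=O(\varepsilon)$. Its fifth-order remainder is an integrated cumulant for an intermediate potential. The gap and the moments are uniform for potentials of the form (2) near $U$, so this remainder is $O(\varepsilon^5)$ uniformly in the roots. This proves Eq. (9).

## References

[1] T. Schweigler *et al.*, Nature **545**, 323 (2017).

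[2] D. J. Scalapino, M. Sears, and R. A. Ferrell, Phys. Rev. B **6**, 3409 (1972).

[3] S. Beck, I. E. Mazets, and T. Schweigler, arXiv:1712.01190 and arXiv:1802.06610.

[4] H.-P. Stimming, N. J. Mauser, J. Schmiedmayer, and I. E. Mazets, Phys. Rev. Lett. **105**, 015301 (2010).

[5] T. Jacqmin *et al.*, arXiv:1207.2855.

[6] A. Bastianello, M. Arzamasovs, and D. M. Gangardt, arXiv:2003.11833.

[7] P. Arnold, G. Moore, and B. Tomášik, arXiv:cond-mat/0107124.

[8] M. Lewin, P. T. Nam, and N. Rougerie, J. Éc. polytech. Math. **2**, 65 (2015).

[9] J. Fröhlich, A. Knowles, B. Schlein, and V. Sohinger, arXiv:1605.07095.

[10] Z. Ammari, S. Farhat, S. Petrat, and A. Rout, arXiv:2611.13124.

[11] J. Fröhlich, A. Knowles, B. Schlein, and V. Sohinger, arXiv:2012.05110.

[12] Z. Ammari, S. Farhat, and S. Petrat, arXiv:2405.04055.

[13] J. Ginibre, in *Statistical Mechanics and Quantum Field Theory*, edited by C. DeWitt and R. Stora (Gordon and Breach, 1971).

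[14] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[15] J. Polchinski, Nucl. Phys. B **231**, 269 (1984).

[16] N. Dunford and J. T. Schwartz, *Linear Operators, Part II* (Interscience, 1963), Sec. XI.6.
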